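\documentclass[reqno]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathbb V}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}
\title[Matrix Entries of Functions of Wigner Matrices]{A Short Proof of the Limit Theorem for Matrix Entries of Regular Functions of Wigner Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pizzo, Renfrew, and Soshnikov found the joint limit law of finitely many normalized entries of $f(X_N)$, where $X_N$ is a real symmetric or Hermitian Wigner matrix. Their theorem asks for four moments off the diagonal, two moments on the diagonal, and $f\in C^4$ near the limiting spectrum. We give a short proof, built on one Schur complement identity. It uses no cumulant expansion, no local law, and no outside estimate on the variance of the trace of the resolvent. It also shows that centering at the semicircle integral requires no additional smoothness. The version for Lipschitz functions under a Poincar\'e inequality follows by approximation.
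\end{abstract}

\maketitle

\section{\bf Introduction}
\label{sec:intro}

Consider a Wigner matrix $X_N=N^{-1/2}W_N$, where $W_N=(W_{jk})$ is a self-adjoint $N\times N$ matrix with independent entries on and above the diagonal. Fix a centered law $\mu$ on $\R$ with variance $\sigma^2>0$ and finite fourth moment. In the \emph{real symmetric case}, the entries $W_{jk}$, $j<k$, have law $\mu$. In the \emph{Hermitian case}, the variables $\sqrt2\Re W_{jk}$ and $\sqrt2\Im W_{jk}$, $j<k$, are independent with law $\mu$. In both cases the diagonal entries have a fixed centered law $\mu_1$ on $\R$ with finite variance.

The eigenvalues of $X_N$ are asymptotically distributed according to the semicircle law $\mu_{sc}$. We write
\[
\langle f\rangle:=\int f\,d\mu_{sc}=\frac1{2\pi\sigma^2}\int_{-2\sigma}^{2\sigma}f(t)\sqrt{4\sigma^2-t^2}\,dt .
\]
For $\Im z\ne0$, the Stieltjes transform $g=g(z):=\int(z-t)^{-1}\mu_{sc}(dt)$ satisfies
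\begin{equation}
\label{eq:g}
(z-\sigma^2g)\,g=1,\qquad \Im g\cdot\Im z<0,\qquad \sigma|g|<1 .
\end{equation}

An individual entry $f(X_N)_{ij}$ fluctuates on the scale $N^{-1/2}$. For the GOE and GUE the fluctuation is Gaussian, by a result of Lytova and Pastur \cite{LP}. Pizzo, Renfrew, and Soshnikov \cite{PRS} proved that, for the matrices above and $f\in C^4$, the limit is a multiple of $W_{ij}$ plus an independent Gaussian. Their proof estimates the mean and the variance of the resolvent entries by cumulant expansions, with the help of Shcherbina's bound \cite{Sh} on the variance of the trace. It then applies the theorem of Bai and Yao \cite{BYao} on sesquilinear forms and reaches general $f$ by a density argument. O'Rourke, Renfrew, and Soshnikov \cite{ORS} extended this method to non-identically distributed entries and to $f\in H^s$, $s>3$.

The other proofs known to us require all moments. Lytova and Pastur \cite{LP2} use the Fourier transform and assume that the cumulant generating function is entire. Duy \cite{Duy} treats polynomial $f$ by counting paths. Erd\H{o}s and Schr\"oder \cite{ES} allow $f$ of bounded variation and obtain rates, relying on the local semicircle law.

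Here we give a short proof under the original hypotheses of \cite{PRS}. Let us describe it for one diagonal entry and $\sigma=1$. Let $R=(z-X_N)^{-1}$ and $\tau=N^{-1}\Tr R$. The Schur complement formula gives
\begin{equation}
\label{eq:idea}
(z-\tau)R_{kk}=1+N^{-1/2}\Delta R_{kk},
\end{equation}
where $\Delta$ is, up to a small error, $W_{kk}$ plus a centered quadratic form in the $k$-th column. We use this identity twice. First, together with its average over $k$, it bounds $R_{kk}-g$ in $L^2$ by $CN^{-1/2}|\Im z|^{-3}$. Second, it gives
\[
\sqrt N(R_{kk}-g)\approx g^2\big(\sqrt N(\tau-g)+\Delta\big).
\]
Since $\Delta$ is almost centered given $\tau$, another average over $k$ forces $\sqrt N(\tau-g)\to0$. Four derivatives of $f$ are enough to integrate the last formula against the Helffer--Sj\"ostrand kernel by dominated convergence. The outcome is that $\sqrt N(f(X_N)_{kk}-\langle f\rangle)$ is close to a multiple of $W_{kk}$ plus \emph{one} quadratic form, whose variance is given by Parseval's identity.

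Several ingredients are borrowed. The reduction to quadratic forms by the Schur complement and the use of the Helffer--Sj\"ostrand formula are those of \cite{PRS}, which builds on \cite{BGM}. Integrating the linearized Schur complement against the test function is done in \cite{ES}, where the errors are controlled by the local law. The self-consistent equation for $\tau$, and its stability through the sign of an imaginary part, are classical (see \cite{BS}). Chebyshev expansions of such variances appear in \cite{CES}. The simplification lies in Propositions \ref{prop:bound} and \ref{prop:lin}. They replace the separate estimates of mean and variance, and they make the density argument and the covariance computations unnecessary.

Section \ref{sec:results} states the results. Sections \ref{sec:bound} and \ref{sec:lin} treat the resolvent, and Section \ref{sec:functions} treats general test functions. The Appendix lists the standard tools and proves the central limit theorem for quadratic forms that we need. The only result on random matrices that we quote is the Bai--Yin theorem on the norm. It serves only to discard the values of $f$ away from $[-2\sigma,2\sigma]$.

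We write $\V$ for the variance, $\|A\|$ for the operator norm, and $\|A\|_{L^p}=(\E\|A\|^p)^{1/p}$. A scalar added to a matrix stands for a multiple of the identity. The constants $C,c>0$ may depend on $\mu$, $\mu_1$, the test function, and the size $m$ of the block under study, but not on $N$ or $z$.

\section{\bf Statement of Main Results}
\label{sec:results}

Put $\theta=2$ in the real symmetric case and $\theta=1$ in the Hermitian case. Define
\begin{gather*}
\kappa_4:=\E|W_{12}|^4-(1+\theta)\sigma^4,\qquad
\alpha(f):=\int f(t)\,\frac t\sigma\,\mu_{sc}(dt),\\
\beta(f):=\int f(t)\,\frac{t^2-\sigma^2}{\sigma^2}\,\mu_{sc}(dt),\qquad
d^2(f):=\langle f^2\rangle-\langle f\rangle^2-\alpha(f)^2 .
\end{gather*}
Fix $m\ge1$, and let $A^{(m)}$ denote the upper-left $m\times m$ block of a matrix $A$. Let $Z(f)$ be a self-adjoint $m\times m$ matrix, independent of $W^{(m)}$, whose entries $Z_{ij}$, $i\le j$, are independent centered Gaussian variables with
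\begin{equation}
\label{eq:Z}
\E Z_{ii}^2=\theta\,d^2(f)+\frac{\kappa_4}{\sigma^4}\,\beta(f)^2,\qquad
\E|Z_{ij}|^2=d^2(f)\quad(i<j).
\end{equation}
For $i<j$, the entry $Z_{ij}$ is real in the real symmetric case, and it has i.i.d.\ real and imaginary parts in the Hermitian case.

\begin{theorem}
\label{thm:main}
Let $X_N$ be a real symmetric or Hermitian Wigner matrix. Suppose that the Borel function $f:\R\to\R$ is of class $C^4$ on $[-2\sigma-\delta,2\sigma+\delta]$ for some $\delta>0$.

(i) As $N\to\infty$,
\begin{equation}
\label{eq:main}
\sqrt N\big(f(X_N)^{(m)}-\langle f\rangle\big)\longrightarrow\frac{\alpha(f)}{\sigma}\,W^{(m)}+Z(f)
\end{equation}
in distribution. In particular, the entries with $1\le i\le j\le m$ are asymptotically independent.

(ii) If $F$ is a bounded Borel function equal to $f$ on a neighborhood of $[-2\sigma,2\sigma]$, then $\E F(X_N)^{(m)}=\langle f\rangle+o(N^{-1/2})$. Hence \eqref{eq:main} also holds with $\E F(X_N)^{(m)}$ in place of $\langle f\rangle$.
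\end{theorem}

\begin{remark}
This contains Theorems 2.3 and 2.7 of \cite{PRS}. The centering used there is the one in (ii), with $F=fh$ for a smooth cutoff $h$. The centering in (i) is obtained there for $f\in C^7$ on the diagonal and for $f\in C^6$ off the diagonal. In fact three derivatives suffice for all of Theorem \ref{thm:main}; see Remark \ref{rem:C3}.
\end{remark}

A law on $\R$ satisfies a \emph{Poincar\'e inequality} if $\V u\le C\,\E|u'|^2$ under this law for all $u\in C^1(\R)$, with one constant $C$.

\begin{theorem}
\label{thm:lip}
Suppose in addition that $\mu$ and $\mu_1$ satisfy a Poincar\'e inequality. Let $f:\R\to\R$ be a Borel function that is Lipschitz on $[-2\sigma-\delta,2\sigma+\delta]$ for some $\delta>0$ and satisfies $|f(t)|\le ae^{b|t|}$ on $\R$ for some $a,b>0$. Then \eqref{eq:main} holds with $\E f(X_N)^{(m)}$ in place of $\langle f\rangle$.
\end{theorem}

\begin{remark}
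This is the limit theorem in Theorems 2.4 and 2.8 of \cite{PRS}. That paper also has $O(1/N)$ bounds on the bias, tail inequalities, and a functional limit theorem for the resolvent. We neither use nor reprove them.
\end{remark}

Replacing $W_N$ by $W_N/\sigma$ and $f$ by $f(\sigma\,\cdot)$, we assume from now on that $\sigma=1$.

\section{\bf Mean Square Estimate on Resolvent Entries}
\label{sec:bound}

Let $J\subset\{1,\dots,N\}$ have $m<N$ elements, and write $A^J$ for the $J\times J$ block of a matrix $A$. Let $Y$ be the $J^c\times J^c$ block of $X_N$, and let $V$ be the $J^c\times J$ block of $W_N$. Then $W^J$, $V$, and $Y$ are independent. The entries of $V$ are independent, and each is distributed as $W_{12}$ or $\overline{W_{12}}$. All estimates below are uniform in $J$.

For a $J^c\times J^c$ matrix $A$, put
\[
Q(A):=N^{-1/2}\big(V^*AV-\Tr A\big).
\]
Suppose that $A$ is non-random, and that $A^T=A$ in the real symmetric case. Then $\E Q(A)=0$. Expanding the square, and using $\E W_{12}^2=0$ in the Hermitian case, we get
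\begin{equation}
\label{eq:Qvar}
\E|Q(A)_{ij}|^2=
\begin{cases}
N^{-1}\Tr AA^*, & i\ne j,\\
N^{-1}\big(\theta\Tr AA^*+\kappa_4\sum_k|A_{kk}|^2\big), & i=j.
\end{cases}
\end{equation}
In particular $\|Q(A)\|_{L^2}\le C\|A\|$. When $A$ is a function of $Y$, these facts hold conditionally on $Y$.

Let $z=x+\ii y$ with $0<|y|\le1$, and set
\[
R:=(z-X_N)^{-1},\quad G:=(z-Y)^{-1},\quad \tau:=\tfrac1N\Tr R,\quad \tau_J:=\tfrac1N\Tr G .
\]
Both resolvents have norm at most $1/|y|$. By the Schur complement formula, $R^J$ is the inverse of $z-N^{-1/2}W^J-N^{-1}V^*GV$. This can be written as
\begin{equation}
\label{eq:schur}
(z-\tau)R^J=I+N^{-1/2}\Delta R^J,
\end{equation}
where
\[
\Delta:=\Gamma^J+\sqrt N(\tau_J-\tau),\qquad \Gamma^J:=W^J+Q(G).
\]
From \eqref{eq:Qvar} and the interlacing bound \eqref{eq:interlace},
\begin{equation}
\label{eq:small}
\E(\Gamma^J\mid Y)=0,\qquad \|\Gamma^J\|_{L^2}\le\frac C{|y|},\qquad
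\sqrt N\,|\tau_J-\tau|\le\frac{C}{\sqrt N\,|y|}.
\end{equation}

\begin{proposition}
\label{prop:bound}
For $N\geq3$, $0<|y|\le1$, and all $i,j$,
\[
\|R_{ij}-\delta_{ij}g\|_{L^2}\le\frac{C}{\sqrt N\,|y|^3}.
\]
Consequently, the same bound holds for $\|\tau-g\|_{L^2}$.
\end{proposition}

\begin{proof}
Put $\varepsilon_{ij}:=(z-\tau)R_{ij}-\delta_{ij}$ and $\varepsilon:=N^{-1}\sum_k\varepsilon_{kk}=(z-\tau)\tau-1$. Applying \eqref{eq:schur} and \eqref{eq:small} with $J=\{i,j\}$, we see that $\varepsilon_{ij}$, and hence also $\varepsilon$, has $L^2$ norm at most $CN^{-1/2}y^{-2}$. Now
\[
(z-\tau)(R_{ij}-\delta_{ij}\tau)=\varepsilon_{ij}-\delta_{ij}\varepsilon,\qquad
(z-\tau-g)(\tau-g)=\varepsilon,
\]
where the second identity uses $(z-g)g=1$. Therefore
\begin{equation}
\label{eq:exact}
R_{ij}-\delta_{ij}g=\frac{\varepsilon_{ij}-\delta_{ij}\varepsilon}{z-\tau}+\frac{\delta_{ij}\,\varepsilon}{z-\tau-g}.
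\end{equation}
The numbers $\Im\tau$ and $\Im g$ have the sign of $-y$, so both denominators have modulus at least $|y|$.
\end{proof}

\section{\bf Linearization of the Resolvent Entries}
\label{sec:lin}

In this section $z$ is fixed with $0<|y|\le1$, and the constants $C_z$ may depend on it.

\begin{proposition}
\label{prop:lin}
As $N\to\infty$, $\big\|\sqrt N(R^J-g)-g^2\,\Gamma^J\big\|_{L^1}\to0$.
\end{proposition}

\begin{proof}
Put $D^J:=\sqrt N(R^J-g)$ and $M:=\sqrt N(\tau-g)$. Since $z-\tau=1/g-N^{-1/2}M$, identity \eqref{eq:schur} becomes
\[
D^J=g\,(M+\Delta)R^J=g^2(M+\Delta)+N^{-1/2}g\,(M+\Delta)D^J .
\]
By Proposition \ref{prop:bound} and \eqref{eq:small}, the quantities $M$, $\Delta$, $D^J$ are bounded in $L^2$. The Cauchy--Schwarz inequality and the last bound in \eqref{eq:small} give
\begin{equation}
\label{eq:lin}
\big\|D^J-g^2(M+\Gamma^J)\big\|_{L^1}\le C_zN^{-1/2}.
\end{equation}

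It remains to show that $\E|M|\to0$. The function $\psi(w):=\bar w/(1+|w|)$ is bounded and Lipschitz on $\C$. Take $J=\{k\}$. The variable $M_k:=\sqrt N(\tau_{\{k\}}-g)$ is a function of $Y$, so \eqref{eq:small} yields
\[
\big|\E\,\psi(M)\Gamma^{\{k\}}\big|=\big|\E\,\big(\psi(M)-\psi(M_k)\big)\Gamma^{\{k\}}\big|\le C_zN^{-1/2}.
\]
Hence, by \eqref{eq:lin}, $|\E\,\psi(M)(D^{\{k\}}-g^2M)|\le C_zN^{-1/2}$ for every $k$. The average of $D^{\{k\}}$ over $k$ is $M$, and so
\[
|1-g^2|\;\E\frac{|M|^2}{1+|M|}\le C_zN^{-1/2}.
\]
Since $|g|<1$, we conclude that
\[
(\E|M|)^2\le\E\frac{|M|^2}{1+|M|}\cdot\E(1+|M|)\longrightarrow0. \qedhere
\]
\end{proof}

\section{\bf Matrix Entries of Regular Functions of Wigner Matrices}
\label{sec:functions}

From now on $J=\{1,\dots,m\}$. Let $C_0(\R)$ be the space of continuous functions vanishing at infinity.

\begin{proposition}
\label{prop:f}
For every real $f\in C^4_c(\R)$ there is a real $\phi\in C_0(\R)$ with $\langle\phi\rangle=\beta(f)$ and $\langle\phi^2\rangle=d^2(f)$ such that
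\begin{equation}
\label{eq:flin}
\Big\|\sqrt N\big(f(X_N)^{(m)}-\langle f\rangle\big)-\alpha(f)W^{(m)}-Q(\phi(Y))\Big\|_{L^1}\longrightarrow0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\rho$ be the Helffer--Sj\"ostrand kernel of $f$, as in \eqref{eq:HS}. Then $f(X_N)=\int\rho R\,dx\,dy$ and $\langle f\rangle=\int\rho g\,dx\,dy$. Define
\[
a:=\int_\C\rho(z)g(z)^2\,dx\,dy,\qquad
\phi(t):=\int_\C\frac{\rho(z)g(z)^2}{z-t}\,dx\,dy .
\]
Since $\rho$ has compact support, $|\rho|\le C|y|^3$, and $\rho(\bar z)=\overline{\rho(z)}$, the function $\phi$ is real and lies in $C_0(\R)$. By the linearity of $Q$,
\begin{multline*}
\sqrt N\big(f(X_N)^{(m)}-\langle f\rangle\big)-aW^{(m)}-Q(\phi(Y))\\
=\int_\C\rho(z)\Big[\sqrt N(R^J-g)-g^2\Gamma^J\Big]dx\,dy .
\end{multline*}
The $L^1$ norm of the bracket tends to zero for each $z$ by Proposition \ref{prop:lin}. It is at most $C|y|^{-3}$ by Proposition \ref{prop:bound} and \eqref{eq:small}. By dominated convergence, the integral tends to zero in $L^1$.

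To identify the constants, we use the orthonormal basis $p_0=1$, $p_1=t$, $p_2=t^2-1,\dots$ of $L^2(\mu_{sc})$, where $p_n(t)=U_n(t/2)$ and $U_n$ is the Chebyshev polynomial of the second kind. Since $z=g+1/g$ and $|g|<1$, the generating function of these polynomials gives
\[
\frac1{z-t}=\frac g{1-tg+g^2}=\sum_{n\ge0}g^{n+1}p_n(t),\qquad\text{uniformly in }t\in[-2,2].
\]
By Fubini's theorem, $\langle fp_n\rangle=\int\rho g^{n+1}dx\,dy$ and $\langle\phi p_n\rangle=\int\rho g^{n+3}dx\,dy=\langle fp_{n+2}\rangle$. Thus $a=\langle fp_1\rangle=\alpha(f)$ and $\langle\phi\rangle=\langle fp_2\rangle=\beta(f)$. Parseval's identity gives $\langle\phi^2\rangle=\sum_{n\ge2}\langle fp_n\rangle^2=d^2(f)$.
\end{proof}

We also need a law of large numbers for diagonal entries: for $u\in C_0(\R)$,
\begin{equation}
\label{eq:lln}
\max_k\E\big|u(X_N)_{kk}-\langle u\rangle\big|\to0,\qquad
\max_k\E\big|u(Y)_{kk}-\langle u\rangle\big|\to0 .
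\end{equation}
For $u\in C_c^4(\R)$, the first limit follows from \eqref{eq:HS} and Proposition \ref{prop:bound}. It extends to $C_0(\R)$ by uniform approximation. The second limit follows from the first, because $Y$ has the law of $c_NX_{N-m}$ with $c_N=\sqrt{1-m/N}$, and $u(c_N\,\cdot)\to u$ uniformly.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $f\in C_c^4(\R)$. Take $\phi$ from Proposition \ref{prop:f}, and put $A:=\phi(Y)$ and $Q:=Q(A)$. Since $Q$ is independent of $W^{(m)}$, part (i) will follow from \eqref{eq:flin} once we show that $Q\to Z(f)$ in distribution.

We have $\|A\|\le\|\phi\|_\infty$. Applying \eqref{eq:lln} to $\phi^2$ and to $\phi$, we get
\begin{equation}
\label{eq:Alim}
\frac1N\Tr A^2\to d^2(f),\qquad \frac1N\sum_kA_{kk}^2\to\beta(f)^2\qquad\text{in probability.}
\end{equation}
Condition on $Y$. The entry $Q_{ij}=\overline{Q_{ji}}$ depends only on columns $i$ and $j$ of $V$, and it has mean zero when either one of them is integrated out. Hence $\E(Q_{ij}Q_{kl}\mid Y)=0$ if $\{i,j\}\ne\{k,l\}$. In the Hermitian case we also have $\E(Q_{ij}^2\mid Y)=0$ for $i\ne j$, because $\E W_{12}^2=0$. Together with \eqref{eq:Qvar} and \eqref{eq:Alim}, this shows that the conditional covariances of the real and imaginary parts of the entries of $Q$ converge in probability to those of $Z(f)$.

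Now fix a self-adjoint $m\times m$ matrix $T$, real in the real symmetric case. Given $Y$, the variable $\Tr(TV^*AV)$ is a real quadratic form in the $n\le2mN$ i.i.d.\ variables of law $\mu$ that make up $V$. The matrix of this form has norm at most $\|T\|\,\|\phi\|_\infty$. The variable $\Tr(TQ)$ is this form, centered and divided by $\sqrt N$. Lemma \ref{lem:clt} therefore gives
\[
\E\big(e^{\ii\Tr(TQ)}\mid Y\big)=e^{-\V(\Tr(TQ)\mid Y)/2}+o(1)\longrightarrow\E\,e^{\ii\Tr(TZ(f))}
\]
in probability. Taking expectations, we obtain $Q\to Z(f)$.

For general $f$, choose $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\chi=1$ near $[-2,2]$, supported in an open interval on which $f$ is $C^4$ (and, for part (ii), on which $F=f$). Then $f\chi\in C_c^4(\R)$. By \eqref{eq:BY}, $f(X_N)=(f\chi)(X_N)$ with probability tending to one. This proves (i).

For (ii), note that $F-f\chi=F(1-\chi)$. The spectral theorem and the inequality $2|st|\le|s|^2+|t|^2$ give
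\[
\big|F(X_N)_{ij}-(f\chi)(X_N)_{ij}\big|\le\tfrac12\|F\|_\infty\big(2-\chi(X_N)_{ii}-\chi(X_N)_{jj}\big).
\]
The last two terms in \eqref{eq:flin} are centered. Applying \eqref{eq:flin} to $f\chi$ and to $\chi$, we find that
\[
\E(f\chi)(X_N)^{(m)}=\langle f\rangle+o(N^{-1/2}),\qquad \E\chi(X_N)^{(m)}=I+o(N^{-1/2}).
\]
Part (ii) follows.
\end{proof}

The rest of this section is not needed for Theorem \ref{thm:main}.

\begin{remark}
\label{rem:C3}
One can replace $|y|^3$ by $y^2$ in Proposition \ref{prop:bound}. If $Ny^2\le4\pi$, this follows from the trivial bound $2/|y|$. Otherwise, let $|J|\le2$, $s:=|\Im(z-\tau)|$, and $s_J:=|\Im(z-\tau_J)|\ge|y|$. By \eqref{eq:interlace}, $|\tau-\tau_J|\le|y|/2$, so $s\ge s_J/2$. Since $N^{-1}\Tr GG^*=|\Im\tau_J|/|y|\le s_J^2/y^2$, formula \eqref{eq:Qvar} gives $\E(\|\Delta\|^2\mid Y)\le Cs_J^2/y^2$. Hence $\|\Delta/s\|_{L^2}\le C/|y|$ and $\|\varepsilon_{ij}/s\|_{L^2}\le CN^{-1/2}y^{-2}$. Both denominators in \eqref{eq:exact} have modulus at least $s$, which proves the claim.

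For $f\in C_c^3(\R)$, formula \eqref{eq:HS} holds with $|\rho|\le Cy^2$, on stopping the sum at $k=2$. The proof above then goes through unchanged, so Theorem \ref{thm:main} holds with $C^3$ in place of $C^4$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
The operator norm is $1$-Lipschitz for the Hilbert--Schmidt norm. By \eqref{eq:BY} and \eqref{eq:poin}, $\E\|X_N\|\to2$, and for large $N$,
\[
\P(\|X_N\|>2+t)\le Ce^{-c\sqrt N\,t}\qquad\text{for all }t\ge\delta/2 .
\]
Let $\chi$ be a smooth cutoff equal to $1$ on $[-2-\delta/2,2+\delta/2]$ and supported in $[-2-\delta,2+\delta]$. The growth condition gives $\sqrt N\,\E\|f(X_N)-(f\chi)(X_N)\|\to0$. So we may assume that $f$ is Lipschitz on $\R$ and has compact support.

Let $\lambda_k$ and $w_k$ be the eigenvalues and orthonormal eigenvectors of $X_N$, and put $\nu_j:=\sum_k|w_k(j)|^2\delta_{\lambda_k}$. For $u\in C_c^\infty(\R)$, the derivative of $u(X_N)_{ij}$ in the direction $H$ is
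\[
\sum_{k,l}u[\lambda_k,\lambda_l]\,w_k(i)\,(w_k^*Hw_l)\,\overline{w_l(j)},
\]
where $u[s,t]$ is the divided difference \cite[Theorem V.3.3]{Bh}. By the Cauchy--Schwarz inequality, its squared modulus is at most $\|H\|_{HS}^2\iint u[s,t]^2\nu_i(ds)\nu_j(dt)$. Split this integral at $|s-t|=r$ and apply \eqref{eq:poin}. For every $r>0$,
\[
N\,\V u(X_N)_{ij}\le C\Big(\mathrm{Lip}(u)^2\;\E\sup_s\nu_j([s-r,s+r])+\|u\|_\infty^2\,r^{-2}\Big),
\]
with $C$ independent of $u$. By mollification, this holds for every compactly supported Lipschitz $u$.

By \eqref{eq:lln}, $\nu_j\to\mu_{sc}$ weakly in probability. The limit has density at most $1/\pi$, so the expectation on the right is at most $r$ for large $N$. Take $u=f-f_n$, where $f_n\in C_c^\infty(\R)$ are mollifications of $f$. Then $\mathrm{Lip}(u)\le2\,\mathrm{Lip}(f)$ and $\|u\|_\infty\to0$. Letting $N\to\infty$, then $n\to\infty$, then $r\to0$, we obtain
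\[
\lim_{n\to\infty}\limsup_{N\to\infty}N\,\V\big((f-f_n)(X_N)_{ij}\big)=0 .
\]
Theorem \ref{thm:main}(ii) applies to each $f_n$ with $F=f_n$, and $\alpha$, $\beta$, $d^2$ are continuous in the uniform norm. The result follows.
\end{proof}

\section{\bf Appendix}
\label{sec:appendix}

\emph{Interlacing.} By Cauchy's interlacing theorem, the eigenvalue counting functions of $X_N$ and $Y$ differ by at most $m$. Integration by parts gives
\begin{equation}
\label{eq:interlace}
|\Tr R-\Tr G|\le m\int_\R\frac{dt}{|z-t|^2}=\frac{\pi m}{|y|}.
\end{equation}

\emph{The Helffer--Sj\"ostrand formula} \cite{HS}. Let $\chi_0$ be a smooth even function, supported in $[-1,1]$ and equal to $1$ near $0$. For real $f\in C_c^4(\R)$, put
\[
\tilde f(x+\ii y):=\chi_0(y)\sum_{k=0}^3f^{(k)}(x)\frac{(\ii y)^k}{k!},\qquad
\rho:=-\frac1{2\pi}(\partial_x+\ii\partial_y)\tilde f .
\]
Then $\rho$ has compact support in $\{|y|\le1\}$, and $\rho(\bar z)=\overline{\rho(z)}$. For small $y$ the sum defining $\rho$ telescopes to $-f^{(4)}(x)(\ii y)^3/(12\pi)$. With the Cauchy--Pompeiu formula, this gives
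\begin{equation}
\label{eq:HS}
f(t)=\int_\C\frac{\rho(z)}{z-t}\,dx\,dy\quad(t\in\R),\qquad|\rho(z)|\le C|y|^3 .
\end{equation}

\emph{The Bai--Yin theorem} (\cite{BYin}; see \cite[Chapter 5]{BS} for the Hermitian case). Under the assumptions of Section \ref{sec:intro},
\begin{equation}
\label{eq:BY}
\|X_N\|\to2\sigma\quad\text{in probability.}
\end{equation}

\emph{Consequences of the Poincar\'e inequality} (\cite[Section 4.4]{AGZ}; used only for Theorem \ref{thm:lip}). Let $\mu$ and $\mu_1$ satisfy a Poincar\'e inequality. Equip the self-adjoint matrices with the Hilbert--Schmidt norm. For real functions $\Psi_1$ of class $C^1$ and $\Psi_2$ with Lipschitz constant $1$,
\begin{equation}
\label{eq:poin}
\begin{gathered}
\V\Psi_1(X_N)\le\frac CN\,\E\|\nabla\Psi_1(X_N)\|_{HS}^2,\\
\P\big(|\Psi_2(X_N)-\E\Psi_2(X_N)|>t\big)\le Ce^{-c\sqrt N\,t}.
\end{gathered}
\end{equation}

\emph{Quadratic forms.} Results like the next lemma are classical; see \cite{Wh,GT,BYao}. We include a proof by Tikhomirov's method \cite{T}, which derives a differential equation for the characteristic function.

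\begin{lemma}
\label{lem:clt}
Let $\zeta=(\zeta_1,\dots,\zeta_n)^T$ have i.i.d.\ real coordinates with a fixed law of mean $0$, variance $1$, and finite fourth moment. Fix $K>0$. For a real symmetric $n\times n$ matrix $B$, put $S:=n^{-1/2}(\zeta^TB\zeta-\Tr B)$. Then
\[
\sup_{\|B\|\le K}\big|\E e^{\ii S}-e^{-\V S/2}\big|\to0\qquad\text{as }n\to\infty .
\]
\end{lemma}

\begin{proof}
All estimates below are uniform in $B$, $k$, and $t\in[0,1]$. Let $m_p:=\E\zeta_1^p$. Let $b=(b_k)$ be the diagonal of $B$, and let $B_0$ be its off-diagonal part, so that $\|B_0\|\le2K$. The variable $L_k:=(B_0\zeta)_k$ is independent of $\zeta_k$, and $\E L_k^4\le C$ because $\sum_lB_{kl}^2\le K^2$. Put
\[
H_k:=b_k(\zeta_k^2-1)+\zeta_kL_k,\qquad H_k':=H_k+\zeta_kL_k,\qquad S_k:=S-n^{-1/2}H_k' .
\]
Then $S=n^{-1/2}\sum_kH_k$, and $S_k$ does not involve $\zeta_k$. In particular $\E H_ke^{\ii tS_k}=0$. So $\Phi(t):=\E e^{\ii tS}$ satisfies
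\begin{align*}
\Phi'(t)&=\frac{\ii}{\sqrt n}\sum_k\E\,H_ke^{\ii tS_k}\big(e^{\ii tH_k'/\sqrt n}-1\big)\\
&=-\frac tn\sum_k\E\,H_kH_k'e^{\ii tS_k}+o(1).
\end{align*}
Indeed, the error is at most $2\max_k\E\big[|H_kH_k'|\min(1,|H_k'|/\sqrt n)\big]$. This tends to zero because the variables $|H_kH_k'|\le C(1+\zeta_k^4+\zeta_k^2L_k^2)$ are uniformly integrable, $\zeta_k^2L_k^2$ being bounded in $L^2$.

Integrating out $\zeta_k$ replaces $H_kH_k'$ by
\[
v_k:=(m_4-1)b_k^2+3m_3b_kL_k+2L_k^2 .
\]
We may then replace $e^{\ii tS_k}$ by $e^{\ii tS}$, at a cost of at most $n^{-1/2}\E|v_kH_k'|\le Cn^{-1/2}$. Thus $\Phi'(t)=-t\,\E(ve^{\ii tS})+o(1)$, where
\[
v:=\frac1n\sum_kv_k=\frac1n\Big((m_4-1)|b|^2+3m_3\,b^TB_0\zeta+2\,\zeta^TB_0^2\zeta\Big).
\]
By the computation \eqref{eq:Qvar},
\[
\E v=\frac{(m_4-1)|b|^2+2\Tr B_0^2}n=\V S\le C,\qquad
\V v\le C\,\frac{|B_0b|^2+\Tr B_0^4}{n^2}\le\frac Cn .
\]
Hence $\Phi'(t)=-t\,\V S\,\Phi(t)+o(1)$. Multiplying by $e^{t^2\V S/2}$ and integrating over $[0,1]$ completes the proof.
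\end{proof}

\end{document}
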